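\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{theoJP}{Theorem (Junge--Parcet '08)}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{corA}[theoA]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title[Subspaces of noncommutative $L_q$]{Rosenthal's theorem for noncommutative $L_q$ \\ in the whole range $0<q<2$}
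\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be any von Neumann algebra and $0<q<2$. We prove that a subspace of $L_q(N)$ without copies of $\ell_q$ is moved into $L_p(N)$, for some $p>q$, by a two-sided change of density. Junge and Parcet obtained this for $q\ge1$. Our constants have the optimal order, and the subspace embeds almost isometrically as $p\to q$. In infinite dimensions, the supremum of the admissible exponents is the exponent of an almost isometric copy of $\ell_p$ in the subspace. Duality is replaced by an inequality for the Fuglede--Kadison determinant.
\end{abstract}

\maketitle

\section*{Introduction}

Rosenthal \cite{Ro} discovered that a subspace of $L_q$, $1\le q<2$, must contain $\ell_q$ unless a change of density makes it more integrable. The factorization theory of Nikishin and Maurey \cite{Ma} showed that such phenomena do not depend on local convexity. In the noncommutative setting the first step was taken by Pisier \cite{Pi}, Randrianantoanina \cite{Ra} treated preduals of semifinite algebras, and the general result is due to Junge and Parcet \cite{JP}. Below, a \emph{density} is a positive $d\in L_1(N)$ with $tr(d)=1$, and subspaces are closed.

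\begin{theoJP}
Let $1\le q<2$ and let $X\subset L_q(N)$ not contain $\ell_q$. Then there are $p>q$, a density $d$ and an embedding $u:X\to L_p(N)$ with $x=d^{\frac1q-\frac1p}u(x)+u(x)d^{\frac1q-\frac1p}$.
\end{theoJP}

Their proof passes to adjoint maps and interpolates spaces of triangular matrices. This is not possible for $q<1$, where $L_q(N)$ may have no continuous functionals. The closest result in that range is due to Pisier and Ricard \cite{PR}. They proved the noncommutative Khintchine inequalities, and a factorization for maps defined on a Hilbert space which involves averages over densities. We shall remove the restriction on $q$.

Let $z,z_1,z_2,\dots$ be independent and uniformly distributed on the unit circle. A subspace $X\subset L_q(N)$ has \emph{type} $r$ if $\E\|\sum_k z_kx_k\|^q\le C(\sum_k\|x_k\|^r)^{q/r}$. This is the usual notion, since Kahane's inequalities hold in quasi-Banach spaces \cite{Ka}. Let $p_X\in[q,2]$ be the supremum of the types $r\le2$ of $X$.

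\begin{theoA}\label{A}
Let $N$ be a von Neumann algebra, $0<q<2$, and let $X\subset L_q(N)$ not contain $\ell_q$. Then $p_X>q$, and there is one density $d$ such that for every $q<p<p_X$ there is an isomorphic embedding $u:X\to L_p(N)$ with
\[ x=d^{\frac1q-\frac1p}u(x)+u(x)d^{\frac1q-\frac1p}. \]
Moreover, given $\eps>0$, the space $X$ is $(1+\eps)$-isomorphic to a subspace of $L_p(N)$ for all $p>q$ close enough to $q$.
\end{theoA}

The last assertion adds to \cite{JP} even for reflexive subspaces of $L_1(N)$, since the estimates there use the triangular projection and deteriorate as $p\to1$. Behind Theorem \ref{A} is a quantitative result for linear maps, in which the density comes from a single vector of the range.

\begin{theoA}\label{B}
Let $0<q<r<2$ and let $T:X\to L_q(N)$ be a nonzero linear map on a quasi-normed space such that $\E\|\sum_kz_kTx_k\|_q^q\le(\sum_k\|x_k\|^r)^{q/r}$ for all finite families. Then there is $a\in\overline{T(X)}$ such that $d=(aa^*+a^*a)^{q/2}$ is a density and, for every $q<p<r$, there is a linear map $u:X\to L_p(N)$ with
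\[ Tx=d^{\frac1q-\frac1p}u(x)+u(x)d^{\frac1q-\frac1p},\qquad \|u\|\le C(q,r)\,(r-p)^{-1/r}. \]
The order of this bound as $p\to r$ is optimal.
\end{theoA}

It remains to see what stops the process at $p_X$. For subspaces of commutative $L_1$, Guerre and Levy \cite{GL} showed that it is a copy of $\ell_{p_X}$, refining Aldous' theorem \cite{Al}. Their proof uses stability in the sense of Krivine and Maurey \cite{KM}, which fails for noncommutative $L_q$ spaces \cite{MN}; the noncommutative question is raised in \cite{GHSY} for $1\le q<2$. Our argument needs neither stability nor local convexity, and so it also reaches the spaces with $p_X\le1$.

\begin{theoA}\label{C}
Let $0<q<2$. Every infinite dimensional subspace $X\subset L_q(N)$ contains $(1+\eps)$-isomorphic copies of $\ell_{p_X}$ for all $\eps>0$.
\end{theoA}

Thus Rosenthal's alternative holds at every exponent.

\begin{corA}\label{D}
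Let $0<q\le p<2$ and let $X\subset L_q(N)$ be a subspace. Then exactly one of the following holds: $X$ contains $\ell_s$ for some $q\le s\le p$, or $X$ embeds into $L_r(N)$ for some $p<r<2$. In the second case the embedding can be taken to be a change of density.
\end{corA}

Our main tool is the function $F(y)=\tau\log(1+y^*y)$ on the core of $N$, which is a multiple of $\|y\|_q^q$ on $L_q(N)$. It satisfies
\[ \E F(a+zy)\ge F(a)+F\big((1+aa^*)^{-\frac12}y(1+a^*a)^{-\frac12}\big). \]
This is a weighted form of complex uniform convexity (compare \cite{HP}), and it rests on the subharmonicity of the determinant \cite{Br}. Extremal random sums, used as in Pisier's differentiation argument \cite{Pi}, then give a random density. Densities cannot be averaged when $q<1$, so we make a second extremal choice, following the variational principle of Borwein and Preiss \cite{BP}. For Theorem \ref{C} we borrow the minimality and category arguments of \cite{KM} and the averaging over scales of Lindenstrauss and Tzafriri \cite{LT}. The role of stability is played by a law of large numbers, which comes from the nonpositive curvature of the positive cone.

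Section 1 contains the inequality above, and Section 2 the proofs of Theorems \ref{A} and \ref{B}. Section 3 is an abstract result on convex functions. It is applied in Section 4 to almost stable random vectors, from which Section 5 derives Theorem \ref{C}. We refer to \cite{Te,FK} for Haagerup's spaces and measurable operators. The letters $c,C$ denote positive constants which may change from line to line, and $\UU$ is a free ultrafilter on $\mathbb N$.

\numberwithin{equation}{section}

\section{An inequality for the determinant}

Let $(M,\tau)$ be the core of $N$, with dual action $\theta$ and $\tau\circ\theta_s=e^{-s}\tau$. Then $L_q(N)$ consists of the $x\in L_0(M,\tau)$ with $\theta_s(x)=e^{-s/q}x$. We write $\mu_t(y)$ for the singular numbers, $\rk y$ for the trace of the support, $\|y\|_{r,\tau}$ for the norm of $L_r(M,\tau)$, and $\|y\|_{r,\infty}=\sup_tt^{1/r}\mu_t(y)$. From \cite{FK} we use
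\begin{equation}\label{mu}
\mu_{s+t}(y+y')\le\mu_s(y)+\mu_t(y'),\qquad \mu_t(x)=t^{-1/q}\|x\|_q\quad(x\in L_q(N)),
\end{equation}
and Rotfel'd's inequality $\tau f(A+B)\le\tau f(A)+\tau f(B)$, valid for $A,B\ge0$ and $f$ concave and increasing with $f(0)=0$. Put
\[ F(y)=\tau\log(1+y^*y),\qquad G(y)=\tau\big(y^*y(1+y^*y)^{-1}\big)\le F(y). \]
For $q<2$ we have $F=c_q\|\cdot\|_q^q$ and $G=c_q'\|\cdot\|_q^q$ on $L_q(N)$, with $0<c_q,c_q'<\infty$. Both functions decrease under multiplication by contractions. By \eqref{mu} and concavity, for $\lambda\ge1$ and $\eps>0$,
\begin{equation}\label{cont}
F(\lambda y)\le\lambda^2F(y),\qquad F(y+y')\le(1+\eps)F(y)+C_\eps F(y'),
\end{equation}
and the same holds for $G$. For $0<r<2$ we also have $F(y)\le C_r\|y\|_{r,\tau}^r$ and
\begin{equation}\label{weak}
c\,\|y\|_{r,\infty}^r\le\sup_{t>0}t^{-r}F(ty)\le C_r\|y\|_{r,\infty}^r .
\end{equation}

Let $F(y)<\infty$. The truncations $y_n=y\chi_{[1/n,n]}(|y|)$ are bounded, have finite rank, and satisfy $F(y-y_n)\to0$. If contractions $h_n,k_n$ tend to $h,k$ in measure, then $F(h_nyk_n-hyk)\to0$ by dominated convergence. These two remarks and \eqref{cont} reduce the statements of this section to bounded operators in a finite corner of $M$. There $\tau\log|\cdot|$ is additive on products of invertible elements. Moreover, if $\Phi$ is an analytic column with $\Phi^*\Phi$ invertible, then $\tau\log\Phi^*\Phi$ is subharmonic, because
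\begin{equation}\label{sub}
\partial\bar\partial\,\tau\log\Phi^*\Phi=\tau\big((\Phi^*\Phi)^{-1}\Phi'^*\big[1-\Phi(\Phi^*\Phi)^{-1}\Phi^*\big]\Phi'\big)\ge0 .
\end{equation}
For measurable $g\ge1$ we define
\[ \phi_y(g)=F(g^{-\frac12}yg^{-\frac12}),\qquad\text{and we put}\qquad g_a=1+aa^*+a^*a . \]
If $k\le\lambda g$ with $\lambda\ge1$, then $\phi_y(g)\le\lambda^2\phi_y(k)$.

\begin{lemma}\label{key}
Let $F(a)$ and $F(y)$ be finite and $g\ge1$. Then
\begin{itemize}
\item[a)] $F(a)+\phi_y(g_a)\le\E F(a+zy)\le F(a)+F(y)$;
\item[b)] $F(y)\le\phi_y(g)+2\tau(\log g)$ and $\tau(\log g_a)\le2F(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
a) By concavity of the logarithm, $\E F(a+zy)\le\tau\log(1+a^*a+y^*y)$, and Rotfel'd's inequality gives the upper bound. For the lower bound let $h=(1+aa^*)^{-1/2}$, $k=(1+a^*a)^{-1/2}$, $b=ka^*yk$ and $w=hyk$. The first matrix in
\[ \begin{pmatrix}k&ka^*\\-ha&h\end{pmatrix}\begin{pmatrix}1\\a+zy\end{pmatrix}k=\begin{pmatrix}1+zb\\zw\end{pmatrix} \]
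is unitary. Hence $F(a+zy)-F(a)=\tau\log(|1+zb|^2+|w|^2)$ for $|z|=1$. We apply \eqref{sub} to the column with entries $1+zb$, $w$, $\eps$, and let $\eps\to0$. It follows that the mean of this function is at least $F(w)$. Finally $F(w)\ge\phi_y(g_a)$, because $h^{-2},k^{-2}\le g_a$.

b) Write $y=g^{1/2}wg^{1/2}$. Then $1+y^*y\le g^{1/2}(1+w^*gw)g^{1/2}$, and
\[ \tau\log(1+w^*gw)=\tau\log(1+g^{\frac12}ww^*g^{\frac12})\le\tau(\log g)+F(w). \]
This proves the first inequality. The second is Rotfel'd's.
\end{proof}

In particular, $L_q(N)$ has type $q$ for $0<q<2$.

\section{Change of density}

\begin{prop}\label{extr}
Let $T$ be as in Theorem \ref{B}. There is $a\in\overline{T(X)}$ with $\|a\|_q\le C(q,r)$ such that $\phi_{Tx}(g_a)\le3\|x\|^r$ for all $x\in X$.
\end{prop}

\begin{proof}
For a finite family put $S=\sum z_iTx_i$ and $\Theta=\E F(S)-\sum\|x_i\|^r$. Since $q<r$, we have $0\le\sup\Theta\le C$. Choose sums $S_n$ with $\Theta>\sup\Theta-1/n$. The hypothesis gives $\E F(S_n)\le C$. Adding one more vector $x$ to the family, we get from Lemma \ref{key} a)
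\[ \E\phi_{Tx}(g_{S_n})\le\E F(S_n+zTx)-\E F(S_n)\le\|x\|^r+1/n . \]
Define $H(y)=\lim_{n,\UU}\E\phi_y(g_{S_n})$ on $L_q(N)$. By \eqref{cont} the functions in this limit are equicontinuous. Hence Lemma \ref{key} yields
\begin{equation}\label{H}
H(Tx)\le\|x\|^r,\qquad F\le H+C,\qquad \E H(b+zy)\le H(b)+H(y),
\end{equation}
and $H(\lambda y)\le\lambda^2H(y)$ for $\lambda\ge1$.

We now remove the randomness. On $\overline{T(X)}$ let $J_0=F-2H$, so that $J_0\le2C-F$. Inductively choose $a_n$ with $J_{n-1}(a_n)>\sup J_{n-1}-8^{-n}$ and put $J_n=J_{n-1}-2^{-n}H(\,\cdot-a_n)$. Then
\[ J_n(a_{n+1})>J_n(a_n)-8^{-n-1}=J_{n-1}(a_n)-8^{-n-1}. \]
This gives $J_0(a_n)\ge-1$, so $F(a_n)\le2C+1$. It also gives
\[ 2^{-n}H(a_{n+1}-a_n)=J_{n-1}(a_{n+1})-J_n(a_{n+1})\le2\cdot8^{-n}. \]
Thus $F(2^n(a_{n+1}-a_n))\le2+C$, and $a_n$ converges to some $a$. By \eqref{H}, the inequality $\E J_n(a_{n+1}+zTx)\le J_n(a_{n+1})+8^{-n-1}$ implies
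\[ \E F(a_{n+1}+zTx)-F(a_{n+1})\le3\|x\|^r+8^{-n-1}. \]
We let $n\to\infty$ and apply Lemma \ref{key} a).
\end{proof}

For a density $d$ let $e_\lambda=\chi_{[0,\lambda]}(d)$. Then $\tau(1-e_\lambda)=1/\lambda$ and $\theta_s(e_1)=e_{e^s}$. Suppose that $a$ is as in Proposition \ref{extr} and that $g_a\le K(1+d^{2/q})$ with $K\ge1$. Then
\[ F(e_1(Tx)e_1)\le4\phi_{Tx}(1+d^{2/q})\le12K^2\|x\|^r . \]
Using this for all multiples of $x$, and then applying \eqref{weak} and $\theta$, we obtain
\begin{equation}\label{corner}
\|e_\lambda(Tx)e_\lambda\|_{r,\infty}\le C\lambda^{\frac1q-\frac1r}\|x\|\qquad(\lambda>0).
\end{equation}
This weak estimate in $M$ becomes a strong estimate over $N$.

\begin{lemma}\label{syl}
Let $q<p<r<2$, $\alpha=\frac1q-\frac1p$, and $\beta\in\{\alpha,1\}$ with $\beta\ge\alpha$. Suppose that $y\in L_q(N)$ satisfies $\|e_\lambda ye_\lambda\|_{r,\infty}\le\lambda^{\frac1q-\frac1r}$ for all $\lambda>0$. Then there is a unique $v\in L_0(M,\tau)$ with $e_0ve_0=0$ and
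\begin{equation}\label{eq}
d^\beta v+vd^\beta=d^{\beta-\alpha}y+yd^{\beta-\alpha}\qquad(d^0=1).
\end{equation}
It belongs to $L_p(N)$ and $\|v\|_p\le C(q,r)(r-p)^{-1/r}$. For $\beta=1$, we have $v\to y$ in measure as $p\to q$, uniformly in $y$.
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$ let $f_j=e_{2^j}-e_{2^{j-1}}$, $y_j=f_jye_{2^j}$ and $y_j'=e_{2^{j-1}}yf_j$. The sum of the $y_j+y_j'$ telescopes and converges to $y$ in measure. Fix $j$, put $A=(2^{-j}d)^\beta f_j$ and $B=(2^{-j}d)^\beta e_{2^j}$, and consider
\[ \mathcal S_jw=Aw+wB=(1+A)w-w(1-B)\quad\text{for}\quad w=f_jwe_{2^j}. \]
Here $\|1-B\|\le1$ and $\|(1+A)^{-1}f_j\|\le\rho$, where $\rho<1$ depends only on $q$. If $\mathcal S_jw=0$, then $\mu_t(w)\le\rho\mu_t(w)$, so $w=0$. On $f_jL_{r,\infty}(M)e_{2^j}$ the geometric series $\sum_{n\ge0}(1+A)^{-n-1}w(1-B)^n$ defines an inverse of $\mathcal S_j$, of norm at most $C(q,r)$. The same applies with left and right exchanged.

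It follows that a solution of $d^\beta v+vd^\beta=0$ satisfies $f_jve_{2^j}=e_{2^{j-1}}vf_j=0$ for all $j$. Hence $v=e_0ve_0$, which proves uniqueness. For existence put
\[ v_j=2^{-j\alpha}\mathcal S_j^{-1}\big(A^{1-\alpha/\beta}y_j+y_jB^{1-\alpha/\beta}\big). \]
This solves \eqref{eq} for $y_j$, and $\|v_j\|_{r,\infty}\le C2^{j(\frac1p-\frac1r)}$. Define $v_j'$ from $y_j'$ in the same way. The $v_j$ have orthogonal left supports, so $F(t\sum v_j)\le\sum F(tv_j)$ by Rotfel'd's inequality. The $v_j'$ have orthogonal right supports. From \eqref{weak} and $\tau(f_j)=2^{-j}$ we get
\begin{equation}\label{tails}
\Big\|\sum_{j\le J}(v_j+v_j')\Big\|_{r,\infty}^r\le\frac{C\,2^{J(r/p-1)}}{r-p},\qquad \sum_{j>J}\rk(v_j+v_j')\le2^{1-J}.
\end{equation}
Thus $v=\sum_j(v_j+v_j')$ converges in measure and solves \eqref{eq}. Taking $J=0$ gives $\mu_3(v)\le C(r-p)^{-1/r}$. Since $e^{s/p}\theta_s(v)$ is also a solution, $v\in L_p(N)$ by uniqueness, and $\|v\|_p=3^{1/p}\mu_3(v)$.

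Finally let $\beta=1$. For fixed $j$,
\[ v_j-y_j=\mathcal S_j^{-1}\big((2^{-j\alpha}A^{1-\alpha}-A)y_j+y_j(2^{-j\alpha}B^{1-\alpha}-B)\big) \]
tends to $0$ in $L_{r,\infty}$ as $\alpha\to0$, uniformly in $y$, and so does $v_j'-y_j'$. By \eqref{tails} and the hypothesis on $y$, the tails of the series for $v$ and for $y$ are uniformly small in measure.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{B}}]
The vector $a$ of Proposition \ref{extr} is not zero, since otherwise $c_q\|Tx\|^q\le3\|x\|^r$ for all $x$, which forces $T=0$. Rescale it so that $d=(aa^*+a^*a)^{q/2}$ has trace $1$. Then \eqref{corner} holds with $C=C(q,r)$. We apply Lemma \ref{syl} with $\beta=\alpha$ and put $u=v/2$. This map is linear by uniqueness.

For optimality, let $X\subset L_q(\Omega)$ be spanned by independent isotropic $r$-stable variables $\xi_k$. It is isometric to $\ell_r$. For any density $d$, independence and Jensen's inequality give
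\[ \liminf_k\int|\xi_k|^pd^{-\alpha p}\ge\E|\xi_1|^p\int d^{-\alpha p}\ge\E|\xi_1|^p\ge\frac c{r-p}.\qedhere \]
\end{proof}

\begin{lemma}\label{ellq}
If $X\subset L_q(N)$ and $p_X=q<2$, then $X$ contains $\ell_q$ almost isometrically.
\end{lemma}

\begin{proof}
For $q\ge1$, $X$ contains the spaces $\ell_q^n$ uniformly by \cite{MP}. Raynaud and Xu \cite{RX} proved that such a subspace of $L_q(N)$ contains $\ell_q$ almost isometrically. So let $q<1$. Take $a_1,\dots,a_m\in X$ and $g=1+\sum(a_ia_i^*+a_i^*a_i)$. We claim that
\begin{equation}\label{claim}
\sup\{\phi_x(g):x\in X,\ \|x\|\le1\}=c_q .
\end{equation}
Otherwise Lemma \ref{key} gives $\kappa<1$ such that $\E\|\sum_{i\le n}z_ix_i\|^q\le C+\kappa n$ whenever $\|x_i\|\le1$. Fix $n$ with $C+\kappa n<n$. Let $t_n$ be the best constant in $\E\|\sum_{i\le n}z_ix_i\|^2\le t_n\sum\|x_i\|^2$. If $\sum\|x_i\|^2=n$, then $\|\sum z_ix_i\|^q\le\sum\|x_i\|^q\le n$. Hence $t_n\le n^{2/q-1}$, and equality would give families with $\|x_i\|\to1$ and $\E\|\sum z_ix_i\|^q\to n$, which is impossible. Since $t_n$ is submultiplicative, there is $r>q$ with $t_l\le Cl^{2/r-1}$ for all $l$. Ordering a family by decreasing norms and cutting it into dyadic blocks, we see that $X$ has every type smaller than $r$. This contradiction proves \eqref{claim}.

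If a unit vector $x$ almost attains \eqref{claim}, then $\E\|a_i+zx\|^q$ is almost $\|a_i\|^q+1$, by Lemma \ref{key} a). This number is also an upper bound for each $z$. By equicontinuity in $z$, $\|a_i+x\|^q$ is almost $\|a_i\|^q+1$. Let the $a_i$ form a fine net in a large ball of a finite dimensional subspace $E$. We obtain a unit vector $x$ with $\|a+x\|^q\ge(1-\eps)(\|a\|^q+1)$ for all $a\in E$. Iterating with summable errors produces the copy of $\ell_q$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{A}}]
By Lemma \ref{ellq}, $p_X>q$. Let $q<r_n<p_X$ increase to $p_X$. Proposition \ref{extr}, applied to a multiple of the inclusion, gives $a_n$ for the exponent $r_n$. Choose $\eps_n>0$ such that $d=(\sum_n\eps_n(a_na_n^*+a_n^*a_n))^{q/2}$ is a density. Then
\begin{equation}\label{corner2}
\|e_\lambda xe_\lambda\|_{r_n,\infty}\le C_n\lambda^{\frac1q-\frac1{r_n}}\|x\|\qquad(x\in X,\ \lambda>0,\ n\ge1).
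\end{equation}
Lemma \ref{syl} with $\beta=\alpha$ gives $u$, and $u$ is bounded below by H\"older's inequality. Now take $\beta=1$. Given $0<\eta<1$, for $p$ close to $q$ we have $\mu_\eta(v(x)-x)\le\eta$ for all unit vectors $x\in X$. Since $\|v(x)\|_p=\mu_1(v(x))$, we deduce from \eqref{mu} that
\[ (1+\eta)^{-1/q}-\eta\le\|v(x)\|_p\le(1-\eta)^{-1/q}+\eta.\qedhere \]
\end{proof}

\section{Convex functions on the positive cone}

Let $\PP=\{g\in M:g\ge1,\ \rk(g-1)<\infty\}$. If $k=g^{1/2}e^Hg^{1/2}$, put $\delta(g,k)=\|H\|_{2,\tau}$ and $g\#k=g^{1/2}e^{H/2}g^{1/2}$. Finitely many elements of $\PP$ differ from $1$ only in a common finite corner. Hence, by \cite{AL,CL}, $\delta$ is a metric, $g\#k\in\PP$ is a midpoint, and the semi-parallelogram law holds:
\[ \delta(g,k\#k')^2\le\tfrac12\delta(g,k)^2+\tfrac12\delta(g,k')^2-\tfrac14\delta(k,k')^2 . \]
As usual, this implies that $\delta$ is jointly midpoint convex. We call $\psi:\PP\to[0,\infty)$ \emph{admissible} if
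\[ 2\psi(g\#k)\le\psi(g)+\psi(k),\qquad\text{and}\qquad\psi(g)\le\lambda^2\psi(k)\ \text{ whenever } k\le\lambda g,\ \lambda\ge1 . \]
If $\psi$ is admissible and $\Psi=b\,\delta(g,\cdot)^2+\psi$, then
\begin{equation}\label{strong}
\tfrac b2\,\delta(k,k')^2\le\Psi(k)+\Psi(k')-2\inf\Psi .
\end{equation}
For $b>0$ we define
\[ \psi^b(g)=\inf_{k\in\PP}\ \psi(k)+b\,\delta(g,k)^2,\qquad V(\psi)=\psi^1(1). \]
Note that $(\lambda\psi)^b=\lambda\psi^{b/\lambda}$, that $V$ is concave, and that by the triangle inequality
\begin{equation}\label{lip}
\psi^b(k)\le(1+\eps)\psi^b(g)+(1+\tfrac1\eps)\,b\,\delta(g,k)^2 .
\end{equation}

\begin{lemma}\label{geom}
\begin{itemize}
\item[a)] If $F(y)<\infty$, then $\phi_y$ is admissible and $F(y)\le4\phi_y(g)+2\delta(1,g)^2$.
\item[b)] If $\psi$ is admissible, so is $\psi^b$. In particular $\psi^b(g)\le\max(b,1)V(\psi)$.
\item[c)] Given $g,g_1,\dots,g_m\in\PP$ and $\eps>0$, there is $g'\in\PP$ with $g_j\le(1+\eps)g'$ for all $j$ and $\delta(g,g')^2\le C_\eps\sum_j\delta(g,g_j)^2$.
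\end{itemize}
\end{lemma}

\begin{proof}
a) We may assume that $y$ is bounded and of finite rank. By \eqref{sub}, the function $\zeta\mapsto F(e^{-\zeta H/2}g^{-1/2}yg^{-1/2}e^{-\zeta H/2})$ is subharmonic. It depends only on $t=\re\zeta$, so it is convex in $t$, and its value is $\phi_y(g^{1/2}e^{tH}g^{1/2})$. The last inequality is Lemma \ref{key} b) for $\max(g/2,1)$.

b) Convexity follows from that of $\psi$ and $\delta$. Let $k\le\lambda g$ and $k'=k^{1/2}e^Hk^{1/2}\in\PP$. Then $g'=g+\lambda^{-1}k^{1/2}(e^H-1)_+k^{1/2}$ satisfies $k'\le\lambda g'$. It also satisfies $\delta(g,g')\le\|H\|_{2,\tau}$, because $\lambda^{-1/2}g^{-1/2}k^{1/2}$ is a contraction. Hence $\psi^b(g)\le\lambda^2\psi^b(k)$.

c) Write $g_j=g^{1/2}e^{H_j}g^{1/2}$, let $h_j=(e^{H_j}-1-\eps)_+$, and put $g'=g^{1/2}(1+\sum h_j)g^{1/2}$. The function $f(t)=\log^2(e+t)-1$ is concave, $\log^2(1+t)\le Cf(t)$, and $f((e^x-1-\eps)_+)\le C_\eps x^2$. We conclude by Rotfel'd's inequality.
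\end{proof}

The \emph{profile} of $\psi$ is the function $(b,g)\mapsto\psi^b(g)$. Let $\CC=(\CC_n)$ be a decreasing sequence of convex cones of admissible functions. We denote by $\TT(\CC)$ the set of finite functions $\sigma=(\sigma^b(g))$ which lie, for every $n$, in the pointwise closure of the profiles of $\CC_n$. Put $V(\sigma)=\sigma^1(1)$. By Lemma \ref{geom} b), the sets $\{\sigma\in\TT(\CC):V(\sigma)\le R\}$ are compact. Each $\sigma^b$ is admissible, increases with $b$, and satisfies \eqref{lip}. We call $\sigma$ \emph{critical} if $V(\sigma)=1$ and
\[ \sigma^b(1)=O(b^\gamma)\ \text{ as } b\to\infty,\text{ for all }\gamma>0,\qquad\lim_{b\to0}\sigma^b(1)/b=\infty . \]

\begin{theorem}\label{cone}
Suppose that each $\CC_n$ contains a function with $V=1$, and that every $\sigma\in\TT(\CC)$ with $V(\sigma)=1$ is critical. Then there are $\psi_n\in\CC_n$ and a Cauchy sequence $(g_n)$ in $\PP$ such that $\frac12<V(\psi_n)<2$ and $\psi_n(g_n)<3$.
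\end{theorem}

The proof needs two lemmas, both valid for an arbitrary $\CC$. The first is our law of large numbers. Its constants do not depend on the number of terms.

\begin{lemma}\label{lln}
For $0<\eps<1$ there is $L=L(\eps)$ with the following property. Let $\sigma\in\TT(\CC)$, $\lambda_1,\dots,\lambda_m>0$ and $U_t=\sum_j\lambda_j\sigma^{t/\lambda_j}$. Then there is $\rho\in\TT(\CC)$ such that, for all $b>0$,
\[ (1+\eps)^{-1}(U_{b/L})^b\le\rho^b\le(1+\eps)^2(U_{Lb})^b . \]
\end{lemma}

\begin{proof}
Let $L=(1+1/\eps)\max(2,C_\eps)$, with $C_\eps$ from Lemma \ref{geom} c). By compactness it suffices, given $n$ and finitely many pairs $(b,g)$, to find $A=\sum\lambda_j\psi_j$ with $\psi_j\in\CC_n$ whose profile satisfies the inequalities at these pairs, up to an arbitrarily small error. We choose $\psi_1,\psi_2,\dots$ in turn. Each will only be required to have a profile close to $\sigma$ at finitely many points known beforehand, so it is enough to discuss one pair $(b,g)$. Let $\eta>0$.

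For the upper bound, let $g_*$ attain $(U_{Lb})^b(g)$ within $\eta$. If the profiles are close to $\sigma$ at the points $(Lb/\lambda_j,g_*)$, there are $g_j$ with
\[ \sum_j\lambda_j\psi_j(g_j)+Lb\sum_j\delta(g_*,g_j)^2\le U_{Lb}(g_*)+\eta . \]
Lemma \ref{geom} c), centered at $g_*$, gives $g'$ with $A(g')\le(1+\eps)^2\sum\lambda_j\psi_j(g_j)$ and $\delta(g,g')^2\le(1+\eps)\delta(g,g_*)^2+L\sum\delta(g_*,g_j)^2$. Hence $A^b(g)\le(1+\eps)^2((U_{Lb})^b(g)+2\eta)$.

For the lower bound put $u_j=\lambda_j\sigma^{b/(L\lambda_j)}$ and
\[ \Psi_i=b\,\delta(g,\cdot)^2+\sum_{j\le i}\lambda_j\psi_j+(1+\eps)^{-1}\sum_{j>i}u_j . \]
Once $\psi_1,\dots,\psi_i$ are chosen, let $k_i$ minimize $\Psi_i$ within $\eta$. For every $k$, \eqref{strong} and \eqref{lip} give
\[ \Psi_i(k)\ge\inf\Psi_i-\eta+\tfrac b2\delta(k,k_i)^2,\qquad \frac{u_{i+1}(k)}{1+\eps}\le u_{i+1}(k_i)+\frac b{\eps L}\,\delta(k,k_i)^2 . \]
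Since $\frac12-\frac1{\eps L}\ge\frac1L$, we obtain
\[ \inf\Psi_{i+1}\ge\inf\Psi_i-\eta+(\lambda_{i+1}\psi_{i+1})^{b/L}(k_i)-u_{i+1}(k_i). \]
We choose $\psi_{i+1}$ so that the last difference is at least $-\eta$. Then
\[ A^b(g)=\inf\Psi_m\ge\inf\Psi_0-2m\eta\ge(1+\eps)^{-1}(U_{b/L})^b(g)-2m\eta.\qedhere \]
\end{proof}

For critical $\sigma$, let $\CC_n^\sigma$ be the cone of functions $B=\sum_{i\ge0}w_i\sigma^{2^i}$, where $w$ is a finite positive combination of sequences $(2^{-\gamma i})_i$ with $0<\gamma\le1/n$. These functions are finite and admissible, and $2^{-1/n}w_i\le w_{i+1}\le w_i$. If $t=\sum w_i$, the triangle inequality gives
\begin{equation}\label{mass}
V(B)\ge V(t\sigma^1)\ge t\,\sigma^{1/(1+t)}(1),
\end{equation}
and the right side tends to infinity with $t$. So each $\CC_n^\sigma$ contains a function with $V=1$, and by compactness $\TT(\CC^\sigma)$ contains an element with $V=1$.

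\begin{lemma}\label{der}
Let $\sigma\in\TT(\CC)$ be critical, $\eta>0$ and $R\ge1$. If $n$ is large, then for every $B\in\CC_n^\sigma$ with $V(B)\le R$ there is $\rho\in\TT(\CC)$ such that $|\rho^b-B^b|\le\eta$ on $\PP$ for $1/R\le b\le R$. In particular, $\TT(\CC^\sigma)\subset\TT(\CC)$.
\end{lemma}

\begin{proof}
Let $\eps>0$ be small and choose $l$ with $2^l\ge L(\eps)R$. By \eqref{mass}, $\sum w_i$ is bounded in terms of $R$ and $\sigma$. Thus $w_0\le(1-2^{-1/n})\sum w_i\le C/n$. We apply Lemma \ref{lln} to the family consisting of $\lfloor2^iw_i\rfloor$ copies of $2^{-i}$ for $0\le i\le I$. Shifting the index by $l$, we get
\begin{align*}
U_{2^l}&\le2^{l/n}B,\\
U_{2^{-l}}&\ge2^{-l/n}B-\sum_{i>I-l}w_i\sigma^{2^i}(1)-\sum_{i\ge0}\min(w_0,2^{-i})\,\sigma^{2^i}(1).
\end{align*}
As $\sigma^{2^i}(1)=O(2^{i/2})$, the last sum is small for large $n$. The other sum is small if $I$ is large, depending on $B$. Therefore $(1+\eps)^{-1}B-\eps\le U_t\le(1+\eps)B$ for $2^{-l}\le t\le2^l$. This gives $(1+\eps)^{-2}B^b-\eps\le\rho^b\le(1+\eps)^3B^b$ for $1/R\le b\le R$. Since $B^b\le R^2$ there, the first assertion follows. The second holds because $\TT(\CC)$ is closed.
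\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{cone}}]
Call a closed set $\KK\subset\TT(\CC)$ \emph{saturated} if it meets $\{V=1\}$ and contains $\TT(\CC^\sigma)$ for each $\sigma\in\KK$ with $V(\sigma)=1$. By Lemma \ref{der}, $\TT(\CC)$ is saturated. By compactness and Zorn's lemma there is a minimal saturated set $\KK$. Fix $\sigma\in\KK$ with $V(\sigma)=1$. Then $\TT(\CC^\sigma)\subset\KK$, and $\TT(\CC^\sigma)$ is saturated by Lemma \ref{der} applied to the cones $\CC^\sigma$. Hence $\KK=\TT(\CC^\sigma)$.

The set $\KK_0=\KK\cap\{\frac12<V<2\}$ is nonempty and locally compact. For $m\ge1$ let
\[ O_m=\{\rho\in\KK_0:\ \delta(1,g)^2+\rho^m(g)<2\ \text{ for some } g\in\PP\}. \]
This set is open, and we claim that it is dense. Any $\rho_0\in\KK_0$ can be approximated by profiles of functions $B\in\CC_n^\sigma$, with $n$ arbitrarily large. Since $\sigma\in\TT(\CC^\sigma)$, Lemma \ref{der} for the cones $\CC^\sigma$ gives $\rho\in\KK$ close to such a profile, with $\rho^m\le B^m+\eta\le B+\eta$. For good approximations $V(B)+\eta<2$, so $\rho\in O_m$. This proves the claim. By Baire's theorem there is $\rho\in\bigcap_mO_m$.

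The functions $\Psi_m=\delta(1,\cdot)^2+\rho^m$ increase with $m$, and their infima $v_m<2$ increase to some $v$. Choose $k_m$ with $\Psi_m(k_m)<v_m+1/m$. For $m>n$, \eqref{strong} for $\Psi_n$ gives $\delta(k_n,k_m)^2\le4(v-v_n+1/n)$. Finally choose $\psi_n\in\CC_n$ with $\frac12<V(\psi_n)<2$ and $\psi_n^n(k_n)<3$. There is $g_n$ with $\psi_n(g_n)<3$ and $\delta(k_n,g_n)^2<3/n$.
\end{proof}

\section{Almost stable random vectors}

In the last two sections $X\subset L_q(N)$ is infinite dimensional and $p=p_X>q$. Let $d$ satisfy \eqref{corner2} and put $\hat x=e_1xe_1$. By \eqref{corner2} and \eqref{mu},
\begin{equation}\label{Lr}
\|\hat x\|_{r,\tau}\le C_r\|x\|\qquad(x\in X,\ q<r<p).
\end{equation}
It follows from \eqref{mu} that
\begin{equation}\label{rank}
|G(y+y')-G(y)|\le\rk y' .
\end{equation}
Together with Lemma \ref{geom} a), this gives
\begin{equation}\label{coer}
c_q'\|x\|^q-2\le F(\hat x)\le4\phi_{\hat x}(g)+2\delta(1,g)^2\qquad(g\in\PP).
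\end{equation}

By a \emph{L\'evy measure} we mean a measure $\nu$ on the nonzero vectors of a finite dimensional subspace of $X$, invariant under unimodular scalars, with $\int F(\hat x)\,d\nu<\infty$. By \eqref{coer} and \eqref{cont}, $\int\min(\|x\|^2,1)\,d\nu<\infty$. Let $W_\nu$ be the associated symmetric infinitely divisible vector with no Gaussian part. For finite $\nu$ it is the sum of the points of a Poisson process of intensity $\nu$, and in general it is the limit obtained by discarding the small points. Different vectors $W$ are always independent. In law, $W_\nu+W_{\nu'}=W_{\nu+\nu'}$ and $tW_\nu=W_{\nu^t}$, where $\nu^t$ is the image of $\nu$ under $x\mapsto tx$. The function $\psi_\nu=\int\phi_{\hat x}\,d\nu$ is admissible.

\begin{lemma}\label{levy}
Let $\nu$ be a L\'evy measure and $q<r<p$.
\begin{itemize}
\item[a)] $\E F(h\hat W_\nu h^*)\le\int F(h\hat xh^*)\,d\nu$ for every contraction $h\in M$.
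\item[b)] $c\,\E\|W_\nu\|^q-C\le V(\psi_\nu)\le C_r\,\E\|W_\nu\|^r$.
\item[c)] $\Var f(W_\nu)\le\sup_a\int|f(a+x)-f(a)|^2d\nu(x)$ for continuous $f:X\to[0,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry, $\E\|W_{\nu'}\|^r\le C\E\|W_\nu\|^r$ if $\nu'\le\nu$. Also, discarding the small points changes $\psi_\nu$ by a uniformly small amount. So we may assume that $\nu$ is finite. Then a) follows from the upper bound in Lemma \ref{key} a), and the left inequality in b) follows from a) and \eqref{coer}. Assertion c) is the Efron--Stein inequality for a sum of $m$ copies of $W_{\nu/m}$, with $m\to\infty$.

For the right inequality in b), we differentiate $\E F(\hat W_{t\nu})$ in $t$ and use Lemma \ref{key} a):
\[ \E F(\hat W_\nu)\ge\int_0^1\E\,\psi_\nu\big(g_{\hat W_{t\nu}}\big)\,dt . \]
Approximating $g_a$ by its truncations in $\PP$, we have
\[ V(\psi_\nu)\le\psi_\nu(g_a)+\|\log g_a\|_{2,\tau}^2\le\psi_\nu(g_a)+C_r\|a\|_{r,\tau}^r . \]
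We take $a=\hat W_{t\nu}$, integrate, and apply \eqref{Lr}.
\end{proof}

Fix $s$ with $\max(q,p/2)<s<p$, and with $s>1$ if $p>1$. The quantity
\[ \omega(\nu)=\int\min(\|x\|^{2s},1)\,d\nu+\sup_{\xi\in X^*,\,\|\xi\|\le1}\int\min(|\xi(x)|^2,1)\,d\nu \]
will control the fluctuations of $W_\nu$. For $n\ge2$, let $\MM_n$ be the set of L\'evy measures with
\begin{gather}
\nu^t\le t^pe^{|\log t|/n}\,\nu\quad\text{for all } t>0,\label{S}\\
n\,\omega(\nu)\le\psi_\nu(g)\quad\text{whenever }\delta(1,g)\le n.\label{O}
\end{gather}
These are decreasing convex cones. Applied to $1/t$, \eqref{S} also gives $\nu^t\ge t^pe^{-|\log t|/n}\nu$. Suppose that $\nu$ satisfies \eqref{S}, and that $h$ is a contraction with $\int F(h\hat xh^*)\,d\nu\le K$ and $F(h\hat xh^*)\ge1$ for $\|x\|\ge K$. Then Lemma \ref{levy} a) for $\nu^{1/\lambda}$ gives
\begin{equation}\label{tail}
\mathbb P(\|W_\nu\|\ge K\lambda)\le K\lambda^{-p+1/n}\qquad(\lambda\ge1).
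\end{equation}

\begin{lemma}\label{nonzero}
Each $\MM_n$ contains a measure $\nu$ with $V(\psi_\nu)=1$.
\end{lemma}

\begin{proof}
By \eqref{O}, $V(t\psi_\nu)\ge\min(n^2,tn\omega(\nu))$. So it suffices to find $\nu\ne0$ in $\MM_n$. Given nonzero $x_1,\dots,x_m$, let $\nu_0$ be the sum of the laws of the $zx_i$, and for $0<\eps\le1/n$ put
\[ \nu=\int_0^\infty\nu_0^t\,e^{-\eps|\log t|}\,t^{-p-1}\,dt . \]
This is a L\'evy measure by \eqref{Lr}, and a change of variable gives \eqref{S}.

Let $p<2$, and take $\eps$ with $p+\eps<\min(2,2s)$. Using $e^{-\eps|\log t|}\le t^{-\eps}$, we find $\omega(\nu)\le C_\eps\sum\|x_i\|^{p+\eps}$. For $\delta(1,g)\le n$, Lemma \ref{key} a) and \eqref{coer} give
\[ C\psi_\nu(g)\ge\psi_{\nu_0}(g)\ge c\,\E\Big\|\sum z_ix_i\Big\|^q-n^2-1 . \]
Since $X$ does not have type $p+\eps$, we can make the right side arbitrarily large while $\sum\|x_i\|^{p+\eps}=1$. This gives \eqref{O}.

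Let $p=2$. Then $X$ is normable by Theorem \ref{A}. By Dvoretzky's theorem we may take $(x_i)$ $C$-equivalent to the basis of $\ell_2^m$, with $C$ independent of $m$. Then $\omega(\nu)\le C(m+1/\eps)$. By \eqref{coer} and \eqref{cont}, $\phi_{t\hat x_i}(g)\ge c_nt^2$ for $t\le1$ and $\delta(1,g)\le n$. So $\psi_\nu(g)\ge c_nm/\eps$, and \eqref{O} holds for small $\eps$ and large $m$.
\end{proof}

\begin{prop}\label{tight}
There are $\nu_k\in\MM_{n_k}$ with $n_k\to\infty$, and a projection $Q\in M$ with $\tau(1-Q)<\infty$, such that
\[ V(\psi_{\nu_k})>\tfrac12,\qquad\omega(\nu_k)\to0,\qquad\sup_k\int F(Q\hat xQ)\,d\nu_k<\infty . \]
\end{prop}

\begin{proof}
Let $\CC_n=\{\psi_\nu:\nu\in\MM_n\}$. We first check that every $\sigma\in\TT(\CC)$ with $V(\sigma)=1$ is critical. It is the limit of the profiles of a net $\psi_\nu$, with $\nu\in\MM_n$ and $n\to\infty$. By \eqref{coer} and \eqref{tail} with $h=g^{-1/2}$, where $g$ almost attains $V(\psi_\nu)$, each moment of $\|W_\nu\|$ of order $r<p$ is eventually bounded. Lemma \ref{levy} b) and H\"older's inequality then give $\E\|W_\nu\|^q\ge c$. By \eqref{S}, $V(\psi_{\nu^t})\to t^p\sigma^{t^{-p}}(1)$. Applying Lemma \ref{levy} b) to $\nu^t$, we obtain
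\[ ct^q-C\le t^p\sigma^{t^{-p}}(1)\le C_rt^r\qquad(t>0,\ q<r<p). \]
So $\sigma$ is critical.

Theorem \ref{cone} now gives $\nu_k$ and $g_k$, and we pass to a subsequence with $\delta(g_k,g_{k+1})\le4^{-k}$. Since $V(\psi_{\nu_k})<2$, \eqref{O} gives $\omega(\nu_k)\le2/n_k$. Write $g_{k+1}=g_k^{1/2}e^{H_k}g_k^{1/2}$ and cut $H_k$ at the level $2^{-k}$. We get $g_{k+1}\le e^{2^{-k}}g_k+h_k$, with $h_k\ge0$ and $\rk h_k\le4^{-k}$. Let $1-Q$ be the supremum of the supports of the $h_k$. Then $Qg_kQ\le KQ$ for all $k$, with $K=e\|g_1\|$. Hence $\int F(Q\hat xQ)\,d\nu_k\le K^2\psi_{\nu_k}(g_k)\le3K^2$.
\end{proof}

\section{Copies of $\ell_p$}

We keep the notation of Proposition \ref{tight}, and assume $n_k\ge2/p$. Let $f(t)=\min(t,1)$. The operators
\[ A_k=\int\big(f(y^*y)+f(yy^*)\big)\,d\nu_k(x),\qquad y=Q\hat xQ, \]
are bounded in $L_1(M,\tau)$. We apply the Kadec--Pe\l czy\'nski splitting to their singular numbers. After passing to a subsequence, there are $\lambda_k\ge2^k$ such that $A_k'=A_k\chi_{[0,\lambda_k]}(A_k)$ satisfies
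\begin{equation}\label{ui}
\lim_{\lambda\to\infty}\sup_k\tau\big((A_k'-\lambda)_+\big)=0 .
\end{equation}
Let $Q'=\bigwedge_k\chi_{[0,\lambda_k]}(A_k)$, so that $\tau(1-Q')<\infty$. We put
\[ \pi(x)=Q'Q\hat xQQ',\qquad\Gamma(x)=G(\pi(x)),\qquad\LL_k(a)=\int\big(\E\Gamma(a+zx)-\Gamma(a)\big)\,d\nu_k(x). \]
The operator $x-\pi(x)$ has bounded rank. So by \eqref{rank} there is $K_0$ with
\begin{equation}\label{K0}
c_q'\|x\|^q-K_0\le\Gamma(x)\le c_q'\|x\|^q\qquad(x\in X).
\end{equation}

\begin{lemma}\label{lind}
\begin{itemize}
\item[a)] $|\E\Gamma(a+W_\nu)-\E\Gamma(a+W_{\nu'})|\le C\int F(\pi(x))\,d|\nu-\nu'|$ for all $a\in X$.
\item[b)] For each $a\in X$ there is $\xi_a\in X^*$ with $\|\xi_a\|\le C(1+\Gamma(a))$ and
\[ |\Gamma(a+x)-\Gamma(a)-\re\xi_a(x)|\le C\|x\|^s\qquad(x\in X). \]
\item[c)] There is a nondecreasing function $\eta$ with $\eta(0+)=0$ such that, whenever $a\in X$, $\nu=\sum_it_i\nu_{k_i}$, $t_i>0$ and $t=\sum t_i$,
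\[ \Big|\E\Gamma(a+W_\nu)-\Gamma(a)-\sum_it_i\LL_{k_i}(a)\Big|\le t\,\eta(t). \]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tilde y=\left(\begin{smallmatrix}0&y\\-y^*&0\end{smallmatrix}\right)$ and $R_y=(1+\tilde y)^{-1}$, which is a contraction. For $y$ of finite rank, $G(y)=\frac12\re\tau(1-R_y)$. We apply the resolvent identity twice and then approximate. For $F(b)<\infty$ and $w\in M\cap L_2(M)$, this gives
\begin{equation}\label{exp}
\begin{gathered}
G(b+w)-G(b)=2\re\tau\big((1+b^*b)^{-2}b^*w\big)-\Delta_b(w),\\
\Delta_b(w)=\tfrac12\re\tau(R_b\tilde wR_{b+w}\tilde wR_b),\qquad|\Delta_b(w)|\le\|w\|_{2,\tau}^2 .
\end{gathered}
\end{equation}
For general $y$ we use \eqref{exp} for $w=y\chi_{[0,1]}(|y|)$ and \eqref{rank} for $y-w$. The linear term has mean zero under rotation, so $|\E G(b+zy)-G(b)|\le CF(y)$. We also have Dynkin's formula
\begin{equation}\label{dyn}
\E\Gamma(a+W_\nu)-\Gamma(a)=\int_0^1\E\int\big(\Gamma(a+W_{u\nu}+zx)-\Gamma(a+W_{u\nu})\big)\,d\nu(x)\,du ,
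\end{equation}
where the mean over $z$ is taken first. It is elementary for finite $\nu$, and the last estimate allows us to pass to the limit. Comparing $\nu$ and $\nu'$ with $\nu\wedge\nu'$, we get a).

The same splitting proves b), thanks to \eqref{Lr}. For $s\le1$ we take $\xi_a=0$, since the linear term is at most $2\|w\|_{1,\tau}\le2\|y\|_{s,\tau}^s$. For $s>1$ we note that $(1+b^*b)^{-2}b^*$ is a contraction whose norm in the conjugate space $L_{s'}(M)$ is at most $G(b)^{1/s'}$.

For c), we claim that for every $\eps>0$ there is $C_\eps$ such that
\begin{equation}\label{uc}
|\LL_k(a)-\LL_k(a')|\le\eps+C_\eps F(\pi(a-a'))\qquad(a,a'\in X,\ k\ge1).
\end{equation}
Assume this. By Lemma \ref{levy} a), $\E F(\pi(W_{u\nu}))\le Ct$ for $u\le1$. So \eqref{dyn} gives c) with $\eta(t)=\inf_\eps(\eps+CC_\eps t)$.

To prove \eqref{uc}, let $\Lambda\ge1$, $y=Q\hat xQ$ and $w=Q'y\chi_{[0,\Lambda]}(|y|)Q'$. By \eqref{S},
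\[ \int\rk(\pi(x)-w)\,d\nu_k\le C\int F(y/\Lambda)\,d\nu_k\le C\Lambda^{-p/2}. \]
Thus $\LL_k(a)=-\int\Delta_{\pi(a)}(w)\,d\nu_k+O(\Lambda^{-p/2})$, and we fix $\Lambda$ large. Let $b=\pi(a)$, $b'=\pi(a')$ and $Z=R_b-R_{b'}$. Then $\|Z\|\le2$ and $\|Z\|_{2,\tau}^2\le CF(b-b')$. The resolvent identity gives
\[ \tilde w(R_{b+w}-R_{b'+w})\tilde w=(1-\tilde wR_{b+w})\,\tilde wZ\tilde w\,(1-R_{b'+w}\tilde w). \]
It follows that
\[ |\Delta_b(w)-\Delta_{b'}(w)|\le C_\Lambda\|\tilde w\|_{2,\tau}\big(\|Z\tilde w\|_{2,\tau}+\|\tilde wZ\|_{2,\tau}\big). \]
Now $\tilde w^*\tilde w=\tilde w\tilde w^*$ and $\int\tilde w^*\tilde w\,d\nu_k\le\Lambda^2(Q'A_k'Q')\otimes1$. By the Cauchy--Schwarz inequality, for every $\lambda>0$,
\[ \int|\Delta_b(w)-\Delta_{b'}(w)|\,d\nu_k\le C_\Lambda\Big(\lambda\|Z\|_{2,\tau}^2+\tau\big((A_k'-\lambda)_+\big)\Big)^{\frac12}. \]
In view of \eqref{ui}, this proves \eqref{uc}.
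\end{proof}

We now use Lindeberg's replacement method to build a semigroup. For a partition $\mathbf t=(t_1,\dots,t_m)$ of $t>0$, define
\[ \Gamma_{\mathbf t}(a)=\lim_{k_1,\UU}\cdots\lim_{k_m,\UU}\E\,\Gamma\Big(a+\sum_iW_{t_i\nu_{k_i}}\Big). \]
Suppose that $\mathbf t'$ is obtained by splitting one entry $u$ of $\mathbf t$. Let $b$ be the sum of $a$ and the increments belonging to the other entries, and apply Lemma \ref{lind} c) at $b$. Each term $\LL_{k_i}(b)$ involves only one of the new indices. Hence both $\Gamma_{\mathbf t}(a)$ and $\Gamma_{\mathbf t'}(a)$ are within $u\eta(u)$ of the iterated limit of $\E\Gamma(b)+u\,\E\LL_k(b)$, in which $k$ takes the place of the split entry. Passing to common refinements, we see that $\Gamma_{\mathbf t}$ converges uniformly on $X$ to a function $\Gamma_t$ as the mesh tends to $0$. More precisely,
\begin{equation}\label{mesh}
|\Gamma_{\mathbf t}-\Gamma_t|\le2\sum_it_i\,\eta(t_i).
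\end{equation}
Put $\Gamma_0=\Gamma$. Assertions a) and b) of Lemma \ref{lind} are preserved by averages of translates and by our limits, so they hold for $\Gamma_{\mathbf t}$ and $\Gamma_t$. By a) and \eqref{K0}, $\Gamma_t$ is Lipschitz in $t$ and $\Gamma_t(a)\le C(\|a\|^q+t)$. The approximating functions obey the same bound and are equicontinuous on bounded sets. Hence the limits commute with the expectation over any fixed $W_\nu$.

For $\mathbf k=(k_1,\dots,k_m)$ let $\nu_{\mathbf k}=\frac1m\sum_i\nu_{k_i}$ and $W_{\mathbf k}=W_{\nu_{\mathbf k}}$. For a fixed $\zeta\in\mathbb C\setminus\{0\}$, \eqref{S} gives $|\nu_k^{|\zeta|}-|\zeta|^p\nu_k|\le o(1)\nu_k$. By Lemma \ref{lind} a) and \eqref{mesh},
\begin{equation}\label{semi}
\lim_{m\to\infty}\ \lim_{k_1,\UU}\cdots\lim_{k_m,\UU}\E\,\Gamma_t(a+\zeta W_{\mathbf k})=\Gamma_{t+|\zeta|^p}(a).
\end{equation}
By \eqref{K0} and \eqref{tail} with $h=Q'Q$, each moment of $\|W_{\mathbf k}\|$ of order $r<p$ is bounded, uniformly in $m$, once all the $k_i$ are large. By concavity, $V(\psi_{\nu_{\mathbf k}})\ge\frac12$. So Lemma \ref{levy} b) and H\"older's inequality give $\E\|W_{\mathbf k}\|^q\ge c$. From \eqref{semi} and \eqref{K0} we obtain
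\begin{equation}\label{grow}
\Gamma_{\lambda^p}(0)\ge c\lambda^q-K_0\qquad(\lambda>0).
\end{equation}

\begin{lemma}\label{pick}
Let $\mathcal A\subset X$ be compact and $\lambda,\eps>0$. There is $x\in X$ such that
\[ |\Gamma_t(a+\zeta x)-\Gamma_{t+|\zeta|^p}(a)|\le\eps\qquad(a\in\mathcal A,\ |\zeta|\le\lambda,\ 0\le t\le\lambda^p). \]
\end{lemma}

\begin{proof}
Fix $(a,\zeta,t)$ and put $\varphi(x)=\Gamma_t(a+\zeta x)$ and $\varphi_0=1/(1+\varphi)$. By Lemma \ref{lind} b), for each $b\in X$ there is $\xi\in X^*$ with $\|\xi\|\le1$ such that, for all $x$,
\[ |\varphi_0(b+x)-\varphi_0(b)|\le\frac{|\varphi(b+x)-\varphi(b)|}{1+\varphi(b)}\le C_\lambda\big(|\xi(x)|+\|x\|^s\big). \]
The left side is also at most $1$. Hence Lemma \ref{levy} c) gives $\Var\varphi_0(W_{\mathbf k})\le C\omega(\nu_{\mathbf k})$, and this tends to $0$ as $\min_ik_i\to\infty$. The variables $\varphi(W_{\mathbf k})$ are uniformly integrable, by the moment bounds. It follows that $\varphi(W_{\mathbf k})-\E\varphi(W_{\mathbf k})\to0$ in probability.

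Choose $K$ with $\mathbb P(\|W_{\mathbf k}\|\le K)\ge\frac12$ for all $\mathbf k$ with large entries. For $\|x\|\le K$, the expression in the statement is equicontinuous in $(a,\zeta,t)$. So it suffices to treat a finite net of triples, with $\eps/2$ in place of $\eps$. By \eqref{semi} and the convergence just proved, for suitable $m$ and $\mathbf k$ the vector $x=W_{\mathbf k}$ has the required properties with positive probability.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{C}}]
If $p_X=q$, this is Lemma \ref{ellq}. Otherwise fix $\lambda>0$ and choose $x_1,x_2,\dots$ in turn by Lemma \ref{pick}. At step $n$ we take $\eps=2^{-n}$ and $\mathcal A=\{\sum_{i<n}\zeta_ix_i:|\zeta_i|\le\lambda\}$. Suppose that $\sum_{i\le n}|\zeta_i|^p=\lambda^p$. Removing the vectors one at a time, starting with the last, we get
\[ \Big|\Gamma_0\Big(\sum_{i\le n}\zeta_ix_i\Big)-\Gamma_{\lambda^p}(0)\Big|\le1 . \]
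By \eqref{K0}, $c_q'\|\sum\zeta_ix_i\|^q$ is within $K_0+1$ of $\Gamma_{\lambda^p}(0)$ on the whole sphere of radius $\lambda$ of the finitely supported sequences in $\ell_p$. By \eqref{grow}, $\Gamma_{\lambda^p}(0)\to\infty$ as $\lambda\to\infty$, while $K_0$ is fixed. So for large $\lambda$ the closed span of $(x_n)$ is $(1+\eps)$-isomorphic to $\ell_p$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{D}}]
If $p_X\le p$, then $X$ is infinite dimensional and contains $\ell_{p_X}$ by Theorem \ref{C}. If $p_X>p$, then $X$ does not contain $\ell_q$, and Theorem \ref{A} applies with any exponent in $(p,p_X)$. The two cases exclude each other, because $L_r(N)$ has type $r$ and $\ell_s$ has no type greater than $s$.
\end{proof}

\begin{rem}
The same argument shows that $X$ embeds into no noncommutative $L_r$ space with $p_X<r<2$. By the example in the proof of Theorem \ref{B}, a change of density need not exist for $r=p_X$. We do not address the question of abstract embeddings at that exponent.
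\end{rem}

\medskip
\noindent{\bf Mathematics Subject Classification:} 46L52, 46B25, 46A16.

\noindent{\bf Keywords:} Rosenthal's theorem, noncommutative $L_p$ spaces, change of density, type.

\end{document}
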